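\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title{The area under the excursion of a general stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the double Laplace transform of the area under the normalized excursion of any strictly stable L\'evy process with non-monotone paths. For processes without negative jumps, Profeta expressed this transform through a Wright function. In general, that function is replaced by an explicit series over integer partitions. We then invert the transform and obtain the exact asymptotics of both tails of the area.
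\end{abstract}

\maketitle

\section{Introduction}

Consider a strictly $\alpha$-stable L\'evy process $L$ with non-monotone paths, and write $\rho=\Pb(L_1>0)$. We fix its scale by
$$\Psi(\xi):=-\log\E[e^{i\xi L_1}]=|\xi|^\alpha e^{-i\vartheta\,\mathrm{sgn}(\xi)},\qquad \vartheta=\pi\alpha\left(\rho-\tfrac12\right),$$
and we use throughout the abbreviations
$$m=\alpha\rho,\quad n=\alpha(1-\rho),\quad a=1+\alpha,\quad \beta=\frac{\alpha}{1+\alpha},\quad p=\frac{\sin(\pi\rho)}{\pi}\,\Gamma\Big(1+\frac1\alpha\Big).$$
The pair $(m,n)$ ranges over $(0,1]^2$, so that $|\vartheta|<\pi/2$, and $p$ is the density of $L_1$ at $0$. The L\'evy density is $c_\pm|y|^{-a}$ for $\pm y>0$, where $c_+=\Gamma(a)\sin(\pi m)/\pi$ and $c_-=\Gamma(a)\sin(\pi n)/\pi$.

By the normalized excursion we mean the bridge of length $1$, from $0$ to $0$, of $L$ conditioned to stay positive. It is the Vervaat transform of the bridge $b$ of $L$, see \cite{Cha} and \cite[Theorem 4]{UB}. Its area $\A$ therefore satisfies
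\begin{equation}\label{eq:A}
\A\overset{\rm law}{=}\int_0^1(b_s-\inf b)\,ds .
\end{equation}
By time reversal, this law is unchanged when $m$ and $n$ are exchanged.

In the spectrally positive case $n=1$, Profeta \cite[Theorem 1]{Pro} proved that
\begin{equation}\label{eq:Pro}
\int_0^\infty(1-e^{-\lambda t})\,\E\big[e^{-t^{1+1/\alpha}\A}\big]\,t^{-1-1/\alpha}\,dt=\frac1p\left(\frac{\Phi_\alpha'(0)}{\Phi_\alpha(0)}-\frac{\Phi_\alpha'(\lambda)}{\Phi_\alpha(\lambda)}\right),
\end{equation}
where
$$\Phi_\alpha(x)=\sum_{N\ge0}\frac{(-x)^N}{N!}\,\frac{a^{(N-\alpha)/a}}{\Gamma((\alpha-N)/a)}$$
is a Wright function and $\Phi_2=\mathrm{Ai}$. His argument uses the fact that $L$ visits every level on its way down. Our aim is to remove this hypothesis, and then to invert the transform.

The function that replaces $\Phi_\alpha$ is defined as follows. For a box $\square$ in row $i$ and column $j$ of the diagram of a partition $\kappa$, let $h_\square$ be its hook length and $c_\square=j-i$ its content. Put
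$$[z]=\sin\frac{\pi z}{a},\qquad r(z)=\frac{\pi a^{1/a}}{\Gamma\left(\frac{n+z}{a}\right)\Gamma\left(\frac{m-z}{a}\right)},$$
and, for irrational $\alpha$,
\begin{equation}\label{eq:D}
\D(\lambda)=\sum_{N\ge0}(-\lambda)^N\sum_{|\kappa|=N}\ \prod_{\square\in\kappa}\frac{r(c_\square)}{h_\square\,[h_\square]}
=1-\frac{r(0)}{[1]}\lambda+\frac{r(0)\big(r(1)+r(-1)\big)}{2\,[1][2]}\lambda^2-\cdots
\end{equation}

\subsection{The double Laplace transform}

\begin{theorem}\label{th:1}
Let $\alpha$ be irrational. Then $\D$ is an entire function without zeros in $\{\Re\lambda\ge0\}$, and for every integer $k>1+1/\alpha$ and every $\lambda\ge0$,
\begin{equation}\label{eq:main}
\int_0^\infty e^{-\lambda t}\,\E\big[e^{-t^{1+1/\alpha}\A}\big]\,t^{k-2-1/\alpha}\,dt=\frac{(-1)^{k-1}}{p}\,(\log\D)^{(k)}(\lambda).
\end{equation}
If $\alpha$ is rational, every Taylor coefficient of $\log\D$ of degree different from $1+1/\alpha$ has a finite limit as $(\alpha',\rho')\to(\alpha,\rho)$ with $\alpha'$ irrational. The statement above remains true when $\log\D$ is defined by these limits, the coefficient of degree $1+1/\alpha$, if there is one, being set to $0$.
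\end{theorem}

For $\alpha>1$ we may take $k=2$ and integrate in $\lambda$. This shows that \emph{formula \eqref{eq:Pro} holds for every $\rho$, with $\D$ in place of $\Phi_\alpha$}. For $\alpha\le1$ the integral in \eqref{eq:Pro} diverges, which is why higher derivatives are needed.

If $n=1$, then $r(-1)=0$ and only partitions with one row contribute. The product in \eqref{eq:D} telescopes and gives $\D=\Phi_\alpha/\Phi_\alpha(0)$, so Profeta's theorem is a special case. Taking $\lambda=0$ in \eqref{eq:main} gives
$$p\,\beta\,\Gamma(\beta k-1)\,\E[\A^{1-\beta k}]=(-1)^{k-1}(\log\D)^{(k)}(0),$$
which extends to all stable processes the negative moments found in \cite{FL,Pro}.

The area swept up to the first passage below zero, with no constraint on the duration, was treated for general stable processes by Letemplier and Simon \cite{LS}. Series of the form \eqref{eq:D} are the hypergeometric tau functions of Orlov and Scherbin \cite{OS}. Small denominators similar to $[h]$ occur in the series of Hubalek and Kuznetsov \cite{HK} for the supremum of $L$.

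\subsection{The law of the area and its left tail}

Let $-\lambda_1,-\lambda_2,\dots$ be the zeros of $\D$, repeated according to multiplicity, with $\Re\lambda_1\le\Re\lambda_2\le\cdots$. We also need the Wright function
$$F_\beta(y)=\sum_{j\ge1}\frac{(-y)^j}{j!\,\Gamma(-\beta j)}.$$

\begin{theorem}\label{th:2}
We have $|\arg\lambda_k|\le|\vartheta|/a$ for all $k$. The number $\lambda_1$ is real, and $\Re(\lambda_k^a)>\lambda_1^a$ for $k\ge2$. The area has a $C^\infty$ density, and for $\Re\mu>0$ and $x>0$,
\begin{equation}\label{eq:series}
\E[e^{-\mu\A}]=\frac{\mu}{p}\sum_{k\ge1}e^{-\lambda_k\mu^\beta},\qquad
\Pb(\A\le x)=\frac1{px}\sum_{k\ge1}F_\beta(\lambda_kx^{-\beta}).
\end{equation}
As $x\to0$, with $Y=\alpha^{-1}(\beta\lambda_1)^a\,x^{-\alpha}$,
$$\Pb(\A\le x)=\frac1{px}\sqrt{\frac{a\alpha Y}{2\pi}}\;e^{-Y}\big(1+O(x^\alpha)\big).$$
\end{theorem}

For $\alpha=2$, the series \eqref{eq:series} over the zeros of $\mathrm{Ai}$ are those of Darling \cite{Dar}, Louchard \cite{Lou} and Tak\'acs \cite{Tak}; see the survey \cite{Jan}. To our knowledge the theorem is new for every $\alpha<2$, including the case $n=1$. In that case the large zeros of $\Phi_\alpha$ were located by Luchko \cite{Luc}.

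\subsection{The right tail}

We write $\N=\{0,1,\dots\}$, and $\approx$ denotes a complete asymptotic expansion.

\begin{theorem}\label{th:3}
\emph{(i)} If $L$ has jumps of both signs, then as $x\to\infty$,
$$\Pb(\A>x)\sim\frac{c_+c_-}{2p\,(1+\alpha)(1+2\alpha)}\;x^{-1-2\alpha}.$$
\emph{(ii)} Suppose that $1<\alpha<2$ and that $L$ has jumps of one sign only. Set
$$X=\frac{\alpha-1}{\alpha}\Big(\frac{\alpha+1}{\alpha}\Big)^{\frac1{\alpha-1}}x^{\frac{\alpha}{\alpha-1}},\qquad
C_\alpha=\frac{\alpha^{3/2}\,\Gamma(1-\frac1\alpha)}{\sqrt{2\pi}\,\Gamma(-\alpha)}\Big(\frac{\alpha-1}{\alpha+1}\Big)^{\alpha-\frac1\alpha}.$$
There are real numbers $e_\theta$, with $e_0=1$, such that as $x\to\infty$,
$$\Pb(\A>x)\approx C_\alpha\,X^{\frac1\alpha-\alpha-\frac12}\,e^{-X}\sum_{\theta\in\N+\alpha\N}e_\theta X^{-\theta}.$$
Moreover, as $s\to\infty$,
$$\E[\A^s]\sim\frac{\alpha^{3/2}\,\Gamma(1-\frac1\alpha)}{\Gamma(-\alpha)}\Big(\frac s\beta\Big)^{\frac1\alpha-\alpha}\beta^{s/\alpha}\Big(\frac se\Big)^{(1-\frac1\alpha)s}.$$
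\end{theorem}

In case (ii), Profeta \cite{Pro} found the order of magnitude of $\log\Pb(\A>x)$ and of $\E[\A^s]^{1/s}$. Dort, Goldschmidt and Miermont \cite[Corollary 1.5]{DGM} then obtained equivalents for these two quantities, in particular $\log\Pb(\A>x)\sim-X$. Theorem \ref{th:3} gives equivalents for the tail and the moments themselves. The only stable process it does not cover is Brownian motion, which was treated by Janson and Louchard \cite{JL}.

\subsection{Outline of the paper}

Section 2 recalls some fluctuation theory and writes the Laplace transform of $\A$ as a trace. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections 3, 4 and 5. The facts that we need about special functions are collected in Section 6.

\section{Preliminaries}

\subsection{Notation}

Let $\Pb_x$ be the law of $L$ started at $x$, and $p_t$ the density of $L_t$ under $\Pb_0$. We write $\Pb^t_{x,y}$ for the bridges of $L$ and $\Pb^{\uparrow t}_{0,0}$ for the excursion of length $t$. Set
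$$I_t=\int_0^tL_s\,ds,\qquad T=\inf\{t:L_t\le0\}.$$
Let $\cN$ be the It\^o measure of the excursions of $L$ above its infimum. The lifetime is denoted by $\zeta$, and functions of $L_t$ are taken to vanish for $t\ge\zeta$. Let $q_t$ be the density of the entrance law of $\cN$, and $\hat q_t$ its analogue for $-L$. We normalize the local times so that the ladder height exponents are $\xi^m$ and $\xi^n$, in agreement with $\Psi(\xi)=(-i\xi)^m(i\xi)^n$. We use three known facts.

\begin{enumerate}
\item[(F1)] Under $\cN$, the process is Markov with the semigroup of $L$ killed at $T$. This semigroup has a strictly positive density \cite[Lemma 2]{UB}. By scaling, $\cN(\sup L>x)=Cx^{-n}$ and
$$\cN\big(F(L_t,I_t)\big)=t^{-n/\alpha}\,\cN\big(F(t^{1/\alpha}L_1,t^{1/\beta}I_1)\big).$$
\item[(F2)] We have $\int_0^\infty q_t(y)\,dt=y^{m-1}/\Gamma(m)$ and $\int_0^\infty\hat q_t(y)\,dt=y^{n-1}/\Gamma(n)$, see \cite[Section 3]{CM}. The Green function of the killed process is \cite[Theorem VI.20]{Ber}
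$$\frac1{\Gamma(m)\Gamma(n)}\int_0^{x\wedge y}(x-w)^{n-1}(y-w)^{m-1}dw .$$
\item[(F3)] If $0<s<t$ and $F\ge0$ depends only on the path up to time $s$, then
$$\frac{p_t(0)}{t}\,\E^{\uparrow t}_{0,0}[F]=\cN\big(F\,\hat q_{t-s}(L_s)\big).$$
This is the construction of \cite[Theorem 1 and Lemma 3]{UB}. The normalizing constant is computed in \cite[Proposition 1]{CM}.
\end{enumerate}

\subsection{The key proposition}

For $\Re\mu>0$, consider the contraction semigroup on $L^2(0,\infty)$
$$P^\mu_tf(x)=\E_x\big[e^{-\mu I_t}f(L_t);\,t<T\big].$$
Write $P_t=P^1_t$ and
$$Z(t)=p\,t^{-1/\beta}\,\E\big[e^{-t^{1/\beta}\A}\big].$$
From now on, $-\lambda_1,-\lambda_2,\dots$ denote the eigenvalues of the generator of $(P_t)$, with their algebraic multiplicities. Section \ref{sec:end} shows that they are the zeros of $\D$.

\begin{proposition}\label{prop:key}
The operator $P^\mu_t$ is of trace class for $t>0$, and
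\begin{equation}\label{eq:trace}
\Tr P_t^\mu=\frac p\mu\,t^{-1/\beta}\,\E\big[e^{-\mu t^{1/\beta}\A}\big],\qquad Z(t)=\sum_je^{-\lambda_jt}.
\end{equation}
We have $\Re\lambda_j>0$ and $\#\{j:\Re\lambda_j\le R\}=O(R^{1/\beta})$. For every integer $k>1/\beta$ and $\lambda\geq 0$,
\begin{equation}\label{eq:res}
\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-\lambda t}Z(t)\,dt=\sum_j(\lambda+\lambda_j)^{-k}.
\end{equation}
The value $Z_k$ of \eqref{eq:res} at $\lambda=0$ is a continuous function of $(\alpha,\rho)$ on $\{k>1/\beta\}$.
\end{proposition}

\begin{proof}
The kernel of $P_t^\mu$ is $K^\mu_t(x,y)=p_t(y-x)\,\E^t_{x,y}[e^{-\mu I_t};\inf L>0]$. For a path $\omega$ on $[0,t]$ started at $0$,
\begin{equation}\label{eq:shift}
\int_{-\inf\omega}^\infty e^{-\mu\int_0^t(x+\omega_s)ds}\,dx=\frac1{\mu t}\,e^{-\mu\int_0^t(\omega_s-\inf\omega)ds}.
\end{equation}
The Cauchy--Schwarz inequality gives $|K_t^\mu|^2\le\|p_t\|_\infty K_t^{2\Re\mu}$. Integrating in $y$, and then in $x$ by \eqref{eq:shift}, we obtain
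\begin{equation}\label{eq:HS}
\|P^\mu_t\|_{HS}^2\le\frac{\|p_1\|_\infty}{2\Re\mu}\,t^{-1/\beta}.
\end{equation}
So $P_t^\mu=(P^\mu_{t/2})^2$ is of trace class. By the Markov property of bridges, its trace is
$$\iint K^\mu_{t/2}(x,y)K^\mu_{t/2}(y,x)\,dy\,dx=\int K^\mu_t(x,x)\,dx.$$
The first formula in \eqref{eq:trace} now follows from \eqref{eq:shift}, \eqref{eq:A} and scaling.

Since $(P_t)$ is a compact semigroup, the non-zero eigenvalues of $P_t$ are the $e^{-\lambda_jt}$, with multiplicities \cite[Sections IV.3 and V.3]{EN}. Lidskii's theorem \cite{Sim} gives the second formula. Weyl's inequality and \eqref{eq:HS} give $\sum_je^{-2t\Re\lambda_j}\le Ct^{-1/\beta}$ for all $t>0$. This implies both claims on $\Re\lambda_j$, and then \eqref{eq:res} by Fubini's theorem.

On $[0,2/3]$, the bridge has density $p_{1/3}(-L_{2/3})/p$ with respect to $\Pb_0$, and $p_{1/3}$ depends continuously on $(\alpha,\rho)$ in the uniform norm. The same holds for the reversed bridge. Hence the law of $b$ on the Skorokhod space is continuous in $(\alpha,\rho)$, and so is $Z(t)$. By \eqref{eq:HS}, $\|P_{t_0}\|\le1/2$ for some $t_0$, locally uniformly in the parameters. Thus $Z(t)\le\|P_1\|_{HS}^2\|P_{t-2}\|$ decays exponentially, locally uniformly. As $Z(t)\le pt^{-1/\beta}$, dominated convergence shows that $Z_k$ is continuous.
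\end{proof}

\section{The double Laplace transform}

We express $Z_k$ through Mellin transforms which solve a chain of difference equations, and we solve this chain explicitly. Until Section \ref{sec:end} we assume that $1,m,n$ are linearly independent over $\mathbb Q$. In particular $m,n<1$ and $a$ is irrational.

\subsection{Proof of Theorem \ref{th:1}: the difference equations}

Set $f_{-1}=0$ and, for $k\ge0$,
$$f_k(z)=\frac1{k!}\int_0^\infty t^k\,\cN\big(L_t^{z-1-m}e^{-I_t}\big)\,dt,\qquad
\phi(z)=\frac{\Gamma(z+n)\Gamma(1+m-z)}{\Gamma(z)\Gamma(1-z)}.$$

\begin{lemma}\label{lem:f}
The integral $f_k(z)$ converges absolutely for $\max(0,1-k\alpha)<\Re z<1+a$. For some $\varepsilon\in(0,\min(\alpha,1))$, the function $f_0(z)-\frac1{\Gamma(m)(z-1)}$ extends holomorphically to
$$\Sigma=\{1-\varepsilon<\Re z<1+a\},$$
and is bounded on closed substrips. For $k\ge0$ and $1-\varepsilon<\Re z<1$,
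\begin{equation}\label{eq:fe}
\phi(z)f_k(z)+f_k(z+a)=f_{k-1}(z+\alpha).
\end{equation}
Finally, if $k\alpha>1$, then
\begin{equation}\label{eq:link}
\Gamma(n)\,Z_{k+1}=f_{k-1}(\alpha)-f_k(a).
\end{equation}
\end{lemma}

\begin{proof}
By (F2) and two Beta integrals,
\begin{equation}\label{eq:green}
\E_x\int_0^TL_t^{z-1-m}\,dt=\frac{x^{z+\alpha-1-m}}{\phi(z)},\qquad 0<\Re z<1.
\end{equation}

We begin with $k=0$. Write $1-e^{-I_t}=\int_0^tL_se^{-I_s}ds$ and apply the Markov property at time $s$. For real $z\in(0,1)$, \eqref{eq:green} gives
\begin{equation}\label{eq:g}
g_0(z):=\int_0^\infty\cN\big(L_t^{z-1-m}(1-e^{-I_t})\big)\,dt=\frac{f_0(z+a)}{\phi(z)}\quad\text{in }[0,\infty].
\end{equation}
By scaling, $g_0(z)$ is a finite constant times $\cN\big(L_1^{z-1-m}I_1^{(1-z)/a}\big)$. The measure $\cN(\,\cdot\,;\zeta>1)$ is finite, and $q_1\le\cN(\zeta>1/2)\|p_{1/2}\|_\infty$. Under this measure, $1/L_1$ therefore has moments of all orders in $(0,1)$, and $I_1\le\sup L$ has moments of all orders in $(0,n)$. As $m<1$, H\"older's inequality shows that $g_0$ is finite on some interval $(1-\varepsilon,1)$.

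It follows from \eqref{eq:g} that the part $\{L_t\ge1\}$ of the integral $f_0(z)$ converges for $\Re z<1+a$. By (F2), the part $\{L_t<1\}$ converges for $\Re z>1$, and
$$f_0(z)=\frac1{\Gamma(m)(z-1)}+\int_0^\infty\cN\Big(L_t^{z-1-m}\big(e^{-I_t}-1_{\{L_t<1\}}\big)\Big)dt .$$
The last integral converges absolutely in $\Sigma$. For $\Re z<1$ the right-hand side equals $-g_0(z)$, by (F2) again. Thus \eqref{eq:g} gives \eqref{eq:fe} for $k=0$.

For $k\ge1$ we start from
\begin{equation}\label{eq:ibp}
\frac{t^k}{k!}e^{-I_t}+\int_0^t\frac{s^k}{k!}L_se^{-I_s}ds=\int_0^t\frac{s^{k-1}}{(k-1)!}e^{-I_s}ds .
\end{equation}
Multiply by $L_t^{z-1-m}$, integrate against $\cN\otimes dt$ and use \eqref{eq:green}. This gives \eqref{eq:fe} for real $z\in(0,1)$, as an identity between integrals of non-negative functions. By induction its right-hand side is finite for $\max(0,1-k\alpha)<z<1$. Hence so are $f_k(z)$ and $f_k(z+a)$. H\"older's inequality gives the whole range of convergence, and \eqref{eq:fe} extends to complex $z$.

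Finally, let $\mathcal Q=\int_0^\infty t^{-1}p_t(0)\,\Pb^{\uparrow t}_{0,0}\,dt$, so that $k!\,Z_{k+1}=\mathcal Q(\zeta^ke^{-I_\zeta})$. By (F2) and (F3),
$$\Gamma(n)\,\mathcal Q(F;\zeta>s)=\cN(F\,L_s^{n-1})$$
when $F$ depends only on the path up to time $s$. Integrating \eqref{eq:ibp} at $t=\zeta$ against $\mathcal Q$ gives \eqref{eq:link}. All the terms are finite when $k\alpha>1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}: explicit solutions}

Define two operators on meromorphic functions by
$$\cH f(z)=\phi(z-\alpha)f(z-\alpha)+f(z+1),\qquad \cT f(z)=(m+1-z)f(z-1).$$
Equation \eqref{eq:fe} reads $\cH f_k=f_{k-1}$. Since $\phi(z+1)/\phi(z)=(z+n)/(z-m)$, a direct computation gives
\begin{equation}\label{eq:comm}
\cT\cH-\cH\cT=\mathrm{Id}.
\end{equation}
This is the Mellin form of the fact that a translation changes a linear potential by a constant.

Let $W$ and $V(z)=\Gamma(m+1-z)W(z)$ be the functions of Lemma \ref{lem:W} in the Appendix. As $W(z+a)=\phi(z)W(z)$ and $[z+a]=-[z]$, the functions
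$$w_i(z)=\frac{\pi}{aV(1+i)}\,\frac{W(z)}{[z-1-i]},\qquad i\in\N,$$
satisfy $\cH w_i=0$.

To a function $f$ whose poles at the integers are at most simple, we attach the formal series
$$\cR f=\sum_{j\in\Z}\Gamma(m+1-j)\,\Res_{j}f\;u^{j-1}.$$
Then $\cR\cT f=u\,\cR f$. The integer poles of $w_i$ are $1+i$ and $0,-1,-2,\dots$, and they are simple. Write $[i]!=[1][2]\cdots[i]$. The relation $V(z+1)=[z]V(z)/r(z)$ gives
$$V(1+i)=\frac{\pi}{a}\,\frac{[i]!}{r(0)\cdots r(i)}\,\Res_0V,\qquad \Res_{-j}V=(-1)^j\,\frac{r(-1)\cdots r(-j)}{[j]!}\,\Res_0V.$$
Therefore
$$\cR w_i=u^i+\sum_{j\ge0}B_{ij}u^{-j-1},\qquad B_{ij}=\frac{(-1)^{j+1}\prod_{c=-j}^{i}r(c)}{[i+j+1]\,[i]!\,[j]!}.$$

We now combine the functions $\cT^jw_i$ so that their poles at the positive integers cancel. The algebra is that of the Baker function in the theory of Sato and Segal--Wilson \cite{SW}. All the series in $\lambda$ in this subsection are formal. Put
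$$M_{ij}=\frac{(-1)^i\lambda^{i+j+1}}{(i+j+1)\,i!\,j!},\qquad v_i=\frac{(-\lambda)^i}{i!},\qquad d=(\mathrm{Id}+MB^{\mathsf T})^{-1}v .$$
Row $i$ of $MB^{\mathsf T}$ is $O(\lambda^{i+1})$. Hence the inverse and the determinant of $\mathrm{Id}+MB^{\mathsf T}$ are well defined, and $d_i=O(\lambda^i)$. Define $\tilde f_k$ by
$$\tilde f=e^{\lambda\cT}\sum_{i\ge0}d_iw_i=\sum_{k\ge0}(-\lambda)^k\tilde f_k,\qquad \tilde f_{-1}=0.$$
Each $\tilde f_k$ is a finite linear combination of the $\cT^jw_i$. By \eqref{eq:comm} we have $(\cH+\lambda)\tilde f=0$, so the $\tilde f_k$ satisfy \eqref{eq:fe} in the whole plane.

\begin{lemma}\label{lem:tau}
We have $\cR\tilde f=1+(\log\D)'(\lambda)\,u^{-1}+O(u^{-2})$.
\end{lemma}

\begin{proof}
By construction,
$$\cR\tilde f=e^{\lambda u}\Big(\sum_id_iu^i+\sum_j(B^{\mathsf T}d)_j\,u^{-j-1}\Big).$$
By Taylor's formula, the non-negative powers of $u$ in $e^{\lambda u}u^{-j-1}$ add up to
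$$\int_0^\lambda\frac{s^j}{j!}e^{(\lambda-s)u}ds=e^{\lambda u}\sum_iM_{ij}u^i.$$
So the non-negative powers in $\cR\tilde f$ add up to $e^{\lambda u}\sum_i(d+MB^{\mathsf T}d)_iu^i=e^{\lambda u}e^{-\lambda u}=1$. The coefficient of $u^{-1}$ is $\sum_j\frac{\lambda^j}{j!}(B^{\mathsf T}d)_j$. Since $\partial_\lambda M_{ij}=v_i\lambda^j/j!$, Jacobi's formula shows that it equals $\partial_\lambda\log\det(\mathrm{Id}+MB^{\mathsf T})$.

It remains to identify the determinant. By the Cauchy--Binet formula it equals
$$\sum_{I,J}\det M_{IJ}\,\det B_{IJ},$$
where $I,J$ run over the finite subsets of $\N$ of equal size. Such pairs are the Frobenius coordinates of the partitions $\kappa$. We have
$$\det\Big(\frac1{(i+j+1)\,i!\,j!}\Big)_{I\times J}=\prod_{\square\in\kappa}\frac1{h_\square},\qquad
\det\Big(\frac1{[i+j+1]\,[i]!\,[j]!}\Big)_{I\times J}=\prod_{\square\in\kappa}\frac1{[h_\square]}.$$
These identities are Giambelli's formula combined with the hook formula and with its $q$-analogue at $q=e^{2\pi i/a}$, see \cite[I.3, Examples 2, 5 and 9]{Mac}. A diagonal hook with arm $i$ and leg $j$ has $i+j+1$ boxes, with contents $-j,\dots,i$. The term indexed by $(I,J)$ is thus the term of $\kappa$ in \eqref{eq:D}, and the determinant is $\D$.
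\end{proof}

\subsection{Proof of Theorem \ref{th:1}: identification}

We claim that $f_k=\tilde f_k$ in $\Sigma$.

We first locate the poles of $\tilde f_k$. By Lemma \ref{lem:W}, those with $\Re z<1+a$ belong to $\Z-a\N$. Let us show by induction on $l$ that, apart from the pole of $\tilde f_0$ at $1$, no $\tilde f_k$ has a pole at a point $z>1-\varepsilon$ of $\Z-al$. For $l=0$ this follows from Lemma \ref{lem:tau}, which also gives $\Res_1\tilde f_0=1/\Gamma(m)$. For $l\ge1$, the point $z$ is not an integer, so $1/\phi$ is holomorphic at $z$. The points $z+\alpha$ and $z+a$ belong to $\Z-a(l-1)$ and exceed $1$. By \eqref{eq:fe}, $\tilde f_k$ is then holomorphic at $z$.

We conclude with a periodicity argument, as in Kuznetsov and Pardo \cite{KP}. Suppose that $f_{k-1}=\tilde f_{k-1}$. The function $E=(f_k-\tilde f_k)/W$ is holomorphic in $\Sigma$, and \eqref{eq:fe} gives $E(z+a)=-E(z)$. It therefore extends to an entire function with a Fourier expansion in the $e^{i\pi(2j+1)z/a}$, $j\in\Z$. Since $|\vartheta|<\pi/2$, Lemmas \ref{lem:f} and \ref{lem:W} give $E(z)=O(e^{\pi|\Im z|/(2a)})$. This forces every Fourier coefficient to vanish, and the claim follows by induction on $k$.

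Now let $k\alpha>1$, and let $z\to0$ in equation \eqref{eq:fe} for $\tilde f_k$. As $\phi(z)\sim\Gamma(n)\Gamma(m+1)z$, formula \eqref{eq:link} gives $\Gamma(m+1)\Res_0\tilde f_k=Z_{k+1}$. By Lemma \ref{lem:tau}, the left-hand side is the coefficient of $(-\lambda)^k$ in $(\log\D)'$. Writing $\log\D=\sum_k\ell_k\lambda^k$, we have proved that
\begin{equation}\label{eq:ell}
\ell_k=(-1)^{k-1}Z_k/k\qquad\text{for all }k>1/\beta .
\end{equation}

\subsection{Proof of Theorem \ref{th:1}: general parameters}\label{sec:end}

The parameters considered so far are dense. The coefficient $\ell_k$ is continuous in $(\alpha,\rho)$ wherever $[1]\cdots[k]\ne0$, and $Z_k$ is continuous by Proposition \ref{prop:key}. Hence \eqref{eq:ell} holds for every irrational $\alpha$. It also shows that $\ell_k$ has the limit $(-1)^{k-1}Z_k/k$ at rational $\alpha$ when $k>1/\beta$.

If $[h]=0$ for an integer $h\geq1$, then $h/a$ is an integer not larger than $h-1$, which forces $h\ge1/\beta$. So $\ell_k$ is continuous at rational $\alpha$ when $k<1/\beta$.

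For any $(\alpha,\rho)$, let $\Pi$ be the canonical product of genus $\lfloor1/\beta\rfloor$ with zeros $-\lambda_j$. It converges by Proposition \ref{prop:key}, and near the origin $\log\Pi=\sum_{k>1/\beta}(-1)^{k-1}Z_k\lambda^k/k$. By \eqref{eq:ell}, $\D=e^Q\Pi$ for a polynomial $Q$ of degree at most $1/\beta$. Thus $\D$ is entire, its zeros are the $-\lambda_j$, and \eqref{eq:main} is \eqref{eq:res}. \qed

\section{The law of the area and its left tail}

\subsection{Proof of Theorem \ref{th:2}: the sector}

Let $\Psi(D)$ be the Fourier multiplier with symbol $\Psi$. For $|\arg z|<\pi/2-|\vartheta|$, $\Re w>0$ and an integer $N\ge2$, consider the operator on $L^2(\R)$
$$U=e^{-z\Psi(D)/N}\,e^{-wx/N}1_{\{x>0\}}.$$
The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Sim} bounds Schatten norms by $\|g(D)h(x)\|_N^N\le\frac1{2\pi}\|g\|_N^N\|h\|_N^N$. It gives
\begin{equation}\label{eq:KSS}
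\|U^N\|_1\le\frac1{2\pi\Re w}\int_\R e^{-\Re(z\Psi(\xi))}d\xi .
\end{equation}
In particular $\Tr U^N$ is holomorphic in $(z,w)$. For $z,w>0$, the computation \eqref{eq:shift} gives
$$\Tr U^N=\frac{p_z(0)}{w}\,\E\exp\Big(-\frac{wz^{1/\alpha}}N\sum_{j=1}^N\big(b_{j/N}-\min_ib_{i/N}\big)\Big)\xrightarrow[N\to\infty]{}Z(z^{1/a}w^\beta).$$

Put $\theta_0=\pi/2-|\vartheta|/a$. For $|\arg t|<\theta_0$, choose $z=t^{(\pi/2-|\vartheta|)/\theta_0}$ and $w=t^{\pi/(2\theta_0)}$, so that $z^{1/a}w^\beta=t$. On closed subsectors, the bound \eqref{eq:KSS} is $O(|t|^{-1/\beta})$, uniformly in $N$. By Vitali's theorem, $Z$ extends holomorphically to $|\arg t|<\theta_0$ with the same bound.

We may now rotate the ray of integration in \eqref{eq:res}. This shows that $\sum_j(\lambda+\lambda_j)^{-k}$ is holomorphic for $|\arg\lambda|<\pi-|\vartheta|/a$, and that on closed subsectors
\begin{equation}\label{eq:bound}
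(\log\D)^{(k)}(\lambda)=O(|\lambda|^{1/\beta-k}),\qquad k>1/\beta.
\end{equation}
Each $-\lambda_j$ is a pole of the sum, so $|\arg\lambda_j|\le|\vartheta|/a$.

\subsection{Proof of Theorem \ref{th:2}: the two series}

We have $|\vartheta|/a+\pi\beta/2<\pi/2$. Hence there is $c>0$ such that $\Re(\lambda_k\mu^\beta)\ge c|\lambda_k||\mu|^\beta$ whenever $\Re\mu\ge0$. For $\mu>0$, the first formula in \eqref{eq:series} is \eqref{eq:trace}. It extends to $\Re\mu\ge0$, $\mu\ne0$, by analyticity and continuity. The characteristic function of $\A$ thus decays faster than any power, and $\A$ has a $C^\infty$ density.

The same bound allows us to invert $\E[e^{-\mu\A}]/\mu$ term by term. The second formula then follows from
$$\frac1{2\pi i}\int_{\Re\mu=1}e^{\mu x-\lambda\mu^\beta}d\mu=\frac1xF_\beta(\lambda x^{-\beta}),\qquad|\arg\lambda|<\frac{\pi}{2a}.$$
For $\lambda>0$ this is the classical series for the positive stable density, and both sides are holomorphic in $\lambda$.

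\subsection{Proof of Theorem \ref{th:2}: the first zero and the left tail}

The compact operator $P_1$ has a strictly positive kernel. By Jentzsch's theorem \cite[Theorem V.6.6]{Sch}, its spectral radius is an algebraically simple and strictly dominant eigenvalue, with a left eigenfunction $\psi>0$. So $\Re\lambda_1<\Re\lambda_2$. As the spectrum is invariant under conjugation, $\lambda_1$ is real.

Let $\mu=1+iy$ with $y\ne0$, and let $f\neq0$ be an eigenfunction of $P_1^\mu$. We claim that $|P_1^\mu f(x)|<P_1|f|(x)$ for all $x>0$. The event $\{T>1,\ f(L_1)\ne0\}$ has positive probability, and equality would force $yI_1-\arg f(L_1)$ to be constant modulo $2\pi$ on it. This is impossible because $(L_1,I_1)$ has a density. Indeed, its characteristic function has the integrable modulus $\exp(-\cos\vartheta\int_0^1|\xi_1+s\xi_2|^\alpha ds)$. Integrating the inequality against $\psi$, we see that all eigenvalues of $P_1^\mu$ have modulus less than $e^{-\lambda_1}$.

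By \eqref{eq:trace} and \eqref{eq:series}, $\Tr(P_1^\mu)^N=\sum_ke^{-N\lambda_k\mu^\beta}$ for all $N\ge1$. The power sums of a summable sequence determine its non-zero terms, so each $e^{-\lambda_k\mu^\beta}$ is an eigenvalue of $P^\mu_1$. Therefore $\Re(\lambda_k\mu^\beta)>\lambda_1$.

If $\varphi=\arg\lambda_k\ne0$, take $\mu=e^{ia\varphi}/\cos(a\varphi)$. The last inequality becomes $|\lambda_k|\cos(a\varphi)^{1/a}>\lambda_1$, that is, $\Re(\lambda_k^a)>\lambda_1^a$. If $\varphi=0$ and $k\ge2$, this is already known.

Finally, by Wright \cite{Wri}, as $|y|\to\infty$ with $|\arg y|\le|\vartheta|/a$,
$$F_\beta(y)=\sqrt{\frac{a(\beta y)^a}{2\pi}}\;e^{-(\beta y)^a/\alpha}\big(1+O(|y|^{-a})\big).$$
The term $k=1$ of \eqref{eq:series} gives the announced estimate. We have $\Re(\lambda_k^a)\ge|\lambda_k|^a\cos\vartheta$ and $\min_{k\ge2}\Re(\lambda_k^a)>\lambda_1^a$. Together with the counting bound of Proposition \ref{prop:key}, this shows that the sum of the other terms is smaller by a factor $O(e^{-cx^{-\alpha}})$. \qed

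\section{The right tail}

\subsection{Proof of Theorem \ref{th:3}: jumps of both signs}

Let $t=x^{-\alpha}$ and $\mathcal F(\omega)=t^{-1}\int_0^t\omega_s\,ds-\inf_{[0,t]}\omega$. The bridge is the weak limit of $L$ conditioned on $|L_t|<\delta$ \cite[Section 2]{UB}, and $\A$ has no atoms. By scaling,
\begin{equation}\label{eq:delta}
p\,x\,\Pb(\A>x)=\lim_{\delta\to0}\frac1{2\delta}\,\Pb\big(\mathcal F(L)>1,\ |L_t|<\delta\big).
\end{equation}

Fix $\epsilon=1/(24+8/\alpha)$. Write $L=S+J$, where $J$ is the sum of the jumps of modulus larger than $\epsilon$, and let $\nu_\epsilon$ be the L\'evy density of $J$. The exponents of $S$ and $L$ differ by a bounded function, so the density of $S_{t/2}$ is $O(t^{-1/\alpha})$ as $t\to0$. For $\theta=\epsilon^{-1}\log(1/t)$, we have $|\log\E e^{\pm\theta S_t}|\le Ct(\theta+e^{\theta\epsilon})=O(1)$. With $S^*=\sup_{[0,t]}|S|$, Doob's inequality gives
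$$\Pb(S^*>1/8)=O(e^{-\theta/8})=O(t^{3+1/\alpha}).$$
We split \eqref{eq:delta} according to the number of jumps of $J$ on $[0,t]$, with $\delta<1/4$.

If there is at most one jump, then $\mathcal F(L)\le2S^*+|J_t|\le3S^*+\delta$, so $S^*>1/4$. On one of the two halves of $[0,t]$, the process $S$ then moves by more than $1/8$ from its initial value. Integrating first over the increment of $S$ on the other half, we get a contribution $O(t^3)$.

If there are at least three jumps, we integrate first over the size of the first one, which has a bounded density. The contribution is again $O(t^3)$.

The contribution of exactly two jumps is
$$\frac{t^2}{2}e^{-t\|\nu_\epsilon\|_1}\int_{[0,1]^2}dv\,dv'\int_\R\nu_\epsilon(y)\,\E\bigg[\frac1{2\delta}\int_{|y+y'+S_t|<\delta}\nu_\epsilon(y')\,1_{\{\mathcal F(\omega)>1\}}\,dy'\bigg]dy,$$
where $\omega=S+y1_{[vt,t]}+y'1_{[v't,t]}$. As $(t,\delta)\to0$, we have $S^*\to0$ in probability. Hence $y'\to-y$ and $\mathcal F(\omega)\to|y|\ell$, where $\ell$ is the length of the arc of $\R/\Z$ going from the upward jump to the downward jump. This length is uniform on $(0,1)$. Since $\nu_\epsilon$ is bounded and integrable, dominated convergence shows that the contribution is equivalent to
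$$t^2c_+c_-\int_0^1d\ell\int_{1/\ell}^\infty y^{-2a}dy=\frac{c_+c_-}{2a(2a-1)}\,x^{-2\alpha}.$$
With \eqref{eq:delta}, this proves (i).

\subsection{Proof of Theorem \ref{th:3}: the Mellin transform in the one-sided case}

We may assume that $n=1$. Then $1/p=\alpha\Gamma(1-1/\alpha)$ and $\pi-|\vartheta|/a=3\pi\beta/2$. Put $\eta=1-1/\alpha$ and $g=-(\log\Phi_\alpha)''$. By Theorem \ref{th:2} and \eqref{eq:bound}, $g$ is holomorphic for $|\arg\lambda|<3\pi\beta/2$ and is $O((1+|\lambda|)^{-\eta})$ on closed subsectors.

For $s\in(1-2\beta,0)$, set $\nu=2+(s-1)/\beta\in(0,\eta)$. Formula \eqref{eq:main} with $k=2$ gives
\begin{equation}\label{eq:Mg}
\int_0^\infty\lambda^{\nu-1}g(\lambda)\,d\lambda=p\,\beta\,\Gamma(\nu)\Gamma(-s)\,\E[\A^s].
\end{equation}
Following an idea used for Brownian areas by Tolmatz and by Janson and Louchard (see \cite{JL}), we compare two rotated copies of $\Phi_\alpha$. For $|\arg\lambda|<\pi\beta/2$, let
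\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\frac1{2\pi i}\log\frac{\Phi_\alpha(\lambda e^{i\pi\beta})}{\Phi_\alpha(\lambda e^{-i\pi\beta})}+\text{const}.
\end{equation}
This function is holomorphic in the sector and near $0$. By Lemma \ref{lem:Lambda}, the constant can be chosen so that $\Lambda$ decays exponentially.

Rotate the ray in \eqref{eq:Mg} by the angles $\pm\pi\beta$. Since $\beta\nu=2\beta+s-1$, we get
$$\int_0^\infty\lambda^{\nu-1}\Lambda''(\lambda)\,d\lambda=-\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{\nu-1}g(\lambda)\,d\lambda=\frac{p\,\beta\,\Gamma(\nu)}{\Gamma(1+s)}\,\E[\A^s].$$
All positive moments of $\A$ are finite \cite{Pro}, so the two outer terms agree for $\Re s>1-2\beta$. For $\Re s>1$, we integrate by parts twice and use the variable $\xi=\beta\lambda^{1/\beta}$. This gives
\begin{equation}\label{eq:Mellin}
\frac{\E[\A^s]}{s}=\frac{\beta^{1-s}\,\Gamma(s)}{p\,\Gamma((s-1)/\beta)}\int_0^\infty\xi^{s-2}\Lambda\,d\xi .
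\end{equation}

\subsection{Proof of Theorem \ref{th:3}: asymptotics in the one-sided case}

Fix $N>0$ and $\varphi_0\in(\frac\pi{2\alpha},\frac\pi2)$. Write $s=\sigma(1+iu)$ with $\sigma$ large and $u\in\R$, and set
$$K=\beta^{1/\alpha}\eta^{-\eta},\qquad\gamma=\frac1\alpha-\alpha-\frac12,\qquad\Omega(u)=\int_0^{|u|}\arctan v\,dv .$$
For fixed $h>0$ and $c\in\R$, Stirling's formula gives, uniformly in $u$,
\begin{equation}\label{eq:St}
|\Gamma(hs+c)|\asymp\Gamma(h\sigma+c)\,(1+u^2)^{(2c-1)/4}\,e^{-h\sigma\Omega(u)}.
\end{equation}

Insert in \eqref{eq:Mellin} the expansion of Lemma \ref{lem:Lambda}, truncated to $\theta<N$. The term of index $\theta$ gives a constant times
$$\beta^{-s}\,\frac{\Gamma(s)\,\Gamma(s-\alpha-\frac32-\theta)}{\Gamma((s-1)/\beta)}.$$
By Stirling's series, this is a finite linear combination of the $K^s\Gamma(\eta s+\gamma-\theta-j)$, $j\in\N$, up to an error $O(K^\sigma|\Gamma(\eta s+\gamma-N)|)$.

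The remainder in the expansion of $\Lambda$ is holomorphic, and it is $O(|\xi|^{-\alpha-1/2-N}e^{-\Re\xi})$ in the whole sector $|\arg\xi|\le\varphi_0$. We integrate it along the ray $\arg\xi=\varphi\,\mathrm{sgn}(u)$, where $\varphi=\min(\arctan|u|,\varphi_0)$. Its contribution to the integral in \eqref{eq:Mellin} is at most
$$C\,\Gamma(\sigma-\alpha-\tfrac32-N)\,e^{-\sigma(\varphi|u|+\log\cos\varphi)}.$$
Moreover,
$$\varphi|u|+\log\cos\varphi=\int_0^{|u|}\min(\arctan v,\varphi_0)\,dv\ge\frac{2\varphi_0}{\pi}\,\Omega(u).$$
By \eqref{eq:St}, the prefactor in \eqref{eq:Mellin} exceeds its value at $u=0$ by a factor at most $C(1+u^2)^Ce^{\sigma\Omega(u)/\alpha}$. Since $2\varphi_0/\pi>1/\alpha$, we obtain, for some $c>0$,
\begin{equation}\label{eq:exp}
\frac{\E[\A^s]}{s}=C_\alpha\,\eta\,K^s\sum_{\theta<N}e_\theta\,\Gamma(\eta s+\gamma-\theta)
+O\Big(K^\sigma\,\Gamma(\eta\sigma+\gamma-N)\,(1+u^2)^Ce^{-c\sigma\Omega(u)}\Big).
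\end{equation}
Here $\theta$ runs over $\N+\alpha\N$, and the $e_\theta$ do not depend on $N$.

The leading constant comes from the term $\theta=0$ of Lemma \ref{lem:Lambda}. For real $s\to\infty$, it gives
$$\E[\A^s]\sim\frac{\sqrt{\alpha/2\pi}}{p\,\Gamma(-\alpha)}\,\beta^{\alpha+\frac32-s}\,\frac{\Gamma(1+s)\Gamma(s-\alpha-\frac32)}{\Gamma((s-1)/\beta)}
\sim\frac{\sqrt\alpha}{p\,\Gamma(-\alpha)}\Big(\frac s\beta\Big)^{\frac1\alpha-\alpha}\beta^{s/\alpha}\Big(\frac se\Big)^{\eta s}.$$
This is the stated equivalent for the moments. Comparing it with \eqref{eq:exp} shows that $e_0=1$.

Finally, $X=(x/K)^{1/\eta}$. We apply the Mellin inversion formula
$$\Pb(\A>x)=\frac1{2\pi i}\int_{\Re s=\sigma}\frac{\E[\A^s]}{s}\,x^{-s}ds\qquad\text{with }\sigma=X/\eta.$$
The term of index $\theta$ in \eqref{eq:exp} gives exactly $C_\alpha e_\theta X^{\gamma-\theta}e^{-X}$. Since $\int(1+u^2)^Ce^{-c\sigma\Omega(u)}du=O(\sigma^{-1/2})$, the error is
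$$O\big(X^{-X}\,\Gamma(X+\gamma-N)\,X^{1/2}\big)=O\big(X^{\gamma-N}e^{-X}\big).$$
As $N$ is arbitrary, (ii) is proved. \qed

\section{Appendix on special functions}

\subsection{A ratio of double Gamma functions}

Barnes' function $\Gamma_2(z)=\Gamma_2(z\,|\,1,a)$ has no zeros. Its poles are the points of $-(\N+a\N)$, and they are simple when $a$ is irrational. By \cite{Bar},
$$\Gamma_2(z+a)=\frac{\sqrt{2\pi}}{\Gamma(z)}\,\Gamma_2(z),\qquad\Gamma_2(z+1)=\frac{\sqrt{2\pi}\,a^{1/2-z/a}}{\Gamma(z/a)}\,\Gamma_2(z),$$
and for fixed real $c$, as $|\Im z|\to\infty$ in a vertical strip,
$$\log\frac{\Gamma_2(z)}{\Gamma_2(z+c)}=\frac ca(z\log z-z)+O(\log|z|).$$

\begin{lemma}\label{lem:W}
Assume that $1,m,n$ are linearly independent over $\mathbb Q$, and let
$$W(z)=\frac{\Gamma_2(z)\,\Gamma_2(1+a+m-z)}{\Gamma_2(z+n)\,\Gamma_2(1+a-z)},\qquad V(z)=\Gamma(m+1-z)W(z).$$
With $\Theta=\N+a\N$, the poles of $W$ are the points of $-\Theta$ and $1+a+m+\Theta$, and its zeros are the points of $-n-\Theta$ and $1+a+\Theta$. All are simple. Moreover,
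$$W(z+a)=\phi(z)W(z),\qquad V(z+1)=\frac{[z]}{r(z)}V(z),$$
and $\log|W(z)|=\frac\vartheta a|\Im z|+O(\log|\Im z|)$ as $|\Im z|\to\infty$ in any vertical strip.
\end{lemma}

\begin{proof}
The zeros, the poles and the first relation are read off from the properties of $\Gamma_2$. The second functional equation of $\Gamma_2$ gives
$$\frac{W(z+1)}{W(z)}=a^{\beta}\,\frac{\Gamma\left(\frac{n+z}a\right)\Gamma\left(1+\frac{m-z}a\right)}{\Gamma\left(\frac za\right)\Gamma\left(1-\frac za\right)},$$
and the relation for $V$ follows from the reflection formula. For the last claim, use $\Re(z\log z)=-\frac\pi2|\Im z|+O(\log|\Im z|)$ and $\vartheta=\frac\pi2(m-n)$.
\end{proof}

\subsection{Asymptotic expansion of $\Lambda$}

\begin{lemma}\label{lem:Lambda}
Let $1<\alpha<2$ and $\xi=\beta\lambda^{1/\beta}$. For a suitable constant in \eqref{eq:Lambda}, there are real numbers $b_\theta$, with $b_0=1$, such that
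$$\Lambda\approx\frac{\sqrt{\alpha/2\pi}}{\Gamma(-\alpha)}\Big(\frac\xi\beta\Big)^{-\alpha-\frac12}e^{-\xi}\sum_{\theta\in\N+\alpha\N}b_\theta\,\xi^{-\theta}$$
as $|\xi|\to\infty$, uniformly in every sector $|\arg\xi|\le\varphi_0<\pi/2$.
\end{lemma}

\begin{proof}
Let $G(x)=\int_0^\infty e^{xv-v^a/a}dv$ and $\omega=e^{i\pi/a}$. Comparing Taylor series, we find
$$2\pi i\,\Phi_\alpha(x)=\omega G(-\omega x)-\bar\omega G(-\bar\omega x).$$
Since $e^{i\pi\beta}=-\bar\omega$, the function $\Phi_\alpha(\lambda e^{\pm i\pi\beta})$ is a constant multiple of $G(\lambda)+R_\pm(\lambda)$, where
$$R_\pm(\lambda)=e^{\pm i\pi(\alpha-1)/a}\,G\big(-e^{\pm i\pi(\alpha-1)/a}\lambda\big).$$

For $|\arg\xi|<\pi/2$ we have $G(\lambda)=\lambda^{1/\alpha}\int_0^\infty e^{\lambda^{1/\beta}(v-v^a/a)}dv$, by analytic continuation from $\lambda>0$. Laplace's method gives
$$G(\lambda)\approx\sqrt{2\pi/\alpha}\;\lambda^{\frac{1-\alpha}{2\alpha}}\,e^{\xi}\,\big(1+g_1\xi^{-1}+g_2\xi^{-2}+\cdots\big)$$
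with real coefficients.

The ray in the definition of $G$ may be turned by any angle smaller than $\pi/(2a)$. Watson's lemma therefore applies to $G(-x)$ for $|\arg x|<\pi(\alpha+2)/(2a)$. The points $x=e^{\pm i\pi(\alpha-1)/a}\lambda$ satisfy $|\arg x|<\pi(3\alpha-2)/(2a)$, which is smaller because $\alpha<2$. Hence
$$R_\pm(\lambda)\approx\sum_{k\ge0}\frac{\Gamma(1+ak)}{a^k\,k!}\,e^{\mp i\pi\alpha k}\,\lambda^{-1-ak}.$$
So $(R_+-R_-)/(2\pi i)$ is $\lambda^{-2-\alpha}/\Gamma(-\alpha)$ times an asymptotic series in $\lambda^{-a}=(\xi/\beta)^{-\alpha}$, with real coefficients and constant term $1$. With the appropriate constant,
$$2\pi i\,\Lambda=\log(1+R_+/G)-\log(1+R_-/G)=\frac{R_+-R_-}{G}+O(|G|^{-2}).$$
The lemma follows, since $\lambda^{-2-\alpha-\frac{1-\alpha}{2\alpha}}=(\xi/\beta)^{-\alpha-1/2}$.
\end{proof}

\end{document}
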